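# Bordism of unbounded KK-cycles: a compactness criterion and a description of the relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bounded transform $\Omega_*(\mathcal A,B)\to KK_*(A,B)$ is an isomorphism whenever the inclusion $\mathcal A\to A$ is compact, or locally compact in a suitable sense. This covers all nuclear subalgebras, all compact quantum metric spaces, and the Lipschitz algebras of all separable locally compact metric spaces. For an arbitrary dense subalgebra we characterise the nullbordant cycles and deduce a comparison theorem.

## 1. Introduction

Throughout, $A$ is a separable $C^*$-algebra and $B$ is a $\sigma$-unital $C^*$-algebra. We fix a dense $*$-subalgebra $\mathcal A\subseteq A$ with a locally convex topology at least as fine as the norm topology.

Deeley, Goffeng and Mesland [DGM1] showed that unbounded $(\mathcal A,B)$-cycles modulo Hilsum's bordism relation [Hi] form a group, and that the bounded transform is a homomorphism
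$$\beta:\Omega_*(\mathcal A,B)\to KK_*(A,B).$$
Following [DGM2], call $\mathcal A$ *admissible* if $\beta$ is an isomorphism for every $B$.

### Previous results

It is proved in [DGM1] that, given $A$ and $B$, some $\mathcal A$ makes $\beta$ surjective, and that $\mathcal A$ can be a Banach algebra if $KK_*(A,B)$ is finitely generated. That paper also shows that $\mathbb C$ is admissible, and that $\beta$ is split surjective for Lipschitz functions on a compact manifold. Kaad [Kaa] and van den Dungen–Mesland [DM] recovered $KK$-theory from countably generated $\mathcal A$, using homotopy relations instead of bordism.

The strongest results on bordism that I know of are in the 2026 monograph [DGM2, Theorems 2 and 4]. It proves admissibility for three families:

- countably generated $*$-algebras;
- $\mathrm{Lip}_0(X)$ for Lipschitz manifolds $X$;
- algebras $C_c^\infty(\mathcal G)$ of étale groupoids.

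It also proves that $\Omega_*$ is invariant under complex interpolation, closure under smooth functional calculus, and Morita equivalence by finitely generated projective modules. It gives non-admissible examples of the form $L^1(G)$.

### New results

A *neighbourhood* will always mean a neighbourhood of $0$ in $\mathcal A$ contained in the unit ball of $A$.

**Definition 1.1.** The algebra $\mathcal A$ is *locally compactly embedded* if there is a neighbourhood $U$ such that:

- **(L1)** $a_1Ua_2$ is precompact in $A$ for all $a_1,a_2\in A$;
- **(L2)** $A$ has an approximate unit $(e_n)$ of positive contractions with $\sup_{a\in U}\|[e_n,a]\|\to0$.

Both conditions hold if $U$ is precompact in $A$. Condition (L2) is automatic if $A$ is commutative.

**Theorem A.** *Every locally compactly embedded $\mathcal A$ is admissible. Moreover, every Kasparov $(A,B)$-module is a locally compact perturbation of the bounded transform of an $(\mathcal A,B)$-cycle on the same bimodule.*

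**Corollary 1.2.** *The algebra $\mathcal A$ is admissible in each of the following cases.*

1. *$\mathcal A$ is nuclear as a locally convex space. An example is $C_c^\infty(\mathcal G)$ for any second countable Lie groupoid, in its full or reduced $C^*$-algebra.*
2. *$A=C_0(X)$ and some neighbourhood is equicontinuous. An example is $\mathrm{Lip}_0(X)$ for any separable locally compact metric space.*
3. *$A$ is unital and $\mathcal A$ is normed by $\|\cdot\|+L$, where $L$ is a Lip-norm in Rieffel's sense.*

*Furthermore, every separable $A$ has an admissible dense Banach $*$-subalgebra that is closed under holomorphic functional calculus and contains any prescribed countable set.*

Countably generated algebras are nuclear in their finest locally convex topology. So one criterion gives the first two families of [DGM2], and the third for étale Lie groupoids, while removing the manifold and étale hypotheses.

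The last assertion of the corollary upgrades the surjectivity theorem of [DGM1] to an isomorphism, with one Banach algebra for all $B$ and no condition on $KK_*(A,B)$. For earlier work on smooth subalgebras in the Baaj–Julg picture, see [Iv].

The next two theorems need no compactness.

**Definition 1.3.** A *mass* for a cycle $(E,D)$ is a norm-continuous path $(V(t))_{t\ge0}$ of bounded self-adjoint operators on $E$, odd if $E$ is graded, such that:

- **(M1)** $\sup_{t\geq 0,\,a\in U}\|[V(t),a]\|<\infty$ for some neighbourhood $U$;
- **(M2)** $\|a(D+V(t)+i)^{-1}\|\to0$ as $t\to\infty$, for all $a\in A$.

A cycle that has a mass is *massive*.

**Theorem B.** *For arbitrary $\mathcal A$, a cycle $x$ is nullbordant if and only if there is a cycle $y$ such that $y$ and $x\oplus y$ are massive. The masses can then be chosen to commute with $A$.*

**Theorem C.** *Let $\mathcal A'\subseteq\mathcal A$ be a continuous inclusion of dense locally convex $*$-subalgebras of $A$. Suppose that for every neighbourhood $U'$ in $\mathcal A'$ there is a neighbourhood $U$ in $\mathcal A$ with*
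$$\lim_{n\to\infty}\ \sup_{a\in U}\operatorname{dist}_A(a,nU')=0.$$
*Then the restriction map $\Omega_*(\mathcal A,B)\to\Omega_*(\mathcal A',B)$ is an isomorphism.*

Complex interpolation spaces satisfy this hypothesis with a power rate. Theorem C needs neither a rate nor a Banach structure, so it extends the non-equivariant interpolation theorem of [DGM2].

Finally, the compactness hypothesis is sharp in two senses.

**Theorem D.**

1. *Let $A$ be unital and $\mathcal A$ normed. The second assertion of Theorem A holds if and only if the unit ball of $\mathcal A$ is precompact in $A$.*
2. *Let $w\geq1$ be a symmetric submultiplicative weight on $\mathbb Z^d$. Then $\ell^1(\mathbb Z^d,w)\subseteq C(\mathbb T^d)$ is admissible if and only if $w(n)\to\infty$ as $|n|\to\infty$.*

I do not claim that compactness is necessary for admissibility in general.

## 2. Conventions and tools

Hilbert modules are countably generated. We write $\mathcal L(E)$ and $\mathcal K(E)$ for the adjointable and the compact operators. All commutators are ungraded. An operator $T$ is *locally compact* if $aT$ and $Ta$ are compact for all $a\in A$.

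A *cycle* $x=(E,D)$ consists of a Hilbert $(A,B)$-bimodule $E$ and a self-adjoint regular operator $D$ with locally compact resolvent. We require that $\mathcal A$ preserve $\operatorname{Dom}D$ and that $a\mapsto[D,a]$ be continuous from $\mathcal A$ to $\mathcal L(E)$. This is the convention of [DGM1]. Continuity is automatic for barrelled $\mathcal A$, because $\|[D,\cdot]\|$ is lower semicontinuous.

An odd cycle is ungraded. An even cycle has a grading $\gamma$ that commutes with $A$ and anticommutes with $D$. The words "(odd)" and "(even)" apply only in the graded case.

Put $F_D=D(1+D^2)^{-1/2}$. Let $x^{\rm op}=(E^{\rm op},-D)$, where $E^{\rm op}$ has the reversed grading if there is one. This is isomorphic to the cycle $-x$ of [DGM1].

### Bordisms

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For an (odd) operator $T$ on $E$ we use the following notation.

- If $x$ is even, $\hat E=E$ is ungraded, $c=\gamma$, and $\hat T=i\gamma T$.
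- If $x$ is odd, $\hat E=E\otimes\mathbb C^2$ is graded by $\sigma_3$, $c=\sigma_2$, and $\hat T=T\otimes\sigma_1$.

In both cases $c$ anticommutes with $\hat T$. For an interval $I$, let $\Psi_I$ be the closure of
$$\Psi=ic\,\partial_t+\hat D$$
on $C_c^\infty(I^\circ)\odot\operatorname{Dom}\hat D\subseteq L^2(I)\otimes\hat E$.

We recall [DGM1, Definitions 2.3 and 2.7, Proposition 2.6]. A *bordism with boundary $x$* consists of a bimodule $\mathcal F$ of the opposite parity and a regular symmetric (odd) operator $Q$ on it. The algebra $\mathcal A$ preserves $\operatorname{Dom}Q$, and $a\mapsto[Q,a]\in\mathcal L(\mathcal F)$ is continuous. The module $\mathcal F$ contains the *collar* $L^2[0,1]\otimes\hat E$ as an $A$-invariant direct summand. A function $f\in C[0,1]$ acts by multiplication on the collar and by $f(1)$ on its complement. The conditions are:

- **(B1)** $f\operatorname{Dom}Q^*\subseteq\operatorname{Dom}Q$ for $f\in C_c^\infty(0,1]$.
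- **(B2)** For $f\in C_c^\infty(0,1)$ we have $f\operatorname{Dom}Q=f\operatorname{Dom}\Psi_{[0,1]}$, and $Q=\Psi$ on this space.
- **(B3)** $f_1Qf_2=0$ for smooth $f_1,f_2$ with $f_1f_2=0$.
- **(B4)** $fa(1+Q^*Q)^{-1}$ is compact for $f\in C_c^\infty(0,1]$ and $a\in A$.

### Quoted facts

**(F1)** Bordism is an additive equivalence relation, $\Omega_*(\mathcal A,B)$ is a group, and $\beta$ is a homomorphism. Two bordisms with opposite boundaries glue, by identifying their collars, to a cycle [DGM1, Propositions 2.10 and 2.22, Theorems 2.20 and 2.24].

**(F2)** If a Kasparov module represents $0$ in $KK_*(A,B)$, then its sum with some degenerate module is operator homotopic to a degenerate module [Kas, §6], [Bl, Theorem 18.5.3].

**(F3)** For separable $\mathcal C\subseteq\mathcal L(E)$, any sequential approximate unit of $\mathcal K(E)$ can be made quasicentral for $\mathcal C$ by taking convex combinations [Ar]. In particular there is a quasicentral approximate unit of (even) positive contractions $v_k$ with $v_{k+1}v_k=v_k$.

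We also use that a densely defined symmetric operator $T$ has self-adjoint regular closure if $T\pm i$ have dense range.

### Elementary estimates

Fix an even function $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. Put
$$\chi(\tau)=\operatorname{sgn}(\tau)(1-\varphi(\tau)),\qquad \varphi_R=\varphi(D/R).$$
If $g$ is bounded and $g'$ has integrable Fourier transform, then
$$\|[g(D/R),a]\|\le C_gR^{-1}\|[D,a]\|.\tag{2.1}$$
This standard estimate follows from Fourier inversion and $\|[e^{isD},a]\|\le|s|\,\|[D,a]\|$. It applies to $\varphi$, $\chi$, $\tau\varphi(\tau)$ and $\tau(1+\tau^2)^{-1/2}$.

For $\mu>0$ and $\nu=(\mu^2+s^2)^{1/2}$, functional calculus gives the strictly convergent integral
$$F_{D/\mu}=\frac1\pi\int_0^\infty\big((D+i\nu)^{-1}+(D-i\nu)^{-1}\big)\,ds.\tag{2.2}$$

For contractions $e,a$ and a bounded operator $S$,
$$\|[eSe,a]\|\le2\|S\|\,\|[e,a]\|+\|[S,eae]\|+2\|[S,e]\|.\tag{2.3}$$
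This follows from the Leibniz rule and $e[S,a]e=[S,eae]-[S,e]ae-ea[S,e]$.

Let $I_D$ be the hereditary $C^*$-subalgebra of $\mathcal L(E)$ generated by $(1+D^2)^{-1}$. Thus $K\in I_D$ if and only if $\varphi_RK\varphi_R\to K$ in norm as $R\to\infty$. It contains $\mathcal K(E)$ and all operators $g_1(D)Tg_2(D)$ with $g_1,g_2\in C_0(\mathbb R)$ and $T\in\mathcal L(E)$. For a cycle, all elements of $I_D$ are locally compact.

**Lemma 2.1.** *Let $D$ be self-adjoint and regular. Let $D_N\in\mathcal L(E)$ be self-adjoint with $D_N\xi\to D\xi$ on a core. If $S\in\mathcal L(E)$ and $[D_N,S]\to\delta$ in norm, then $S$ preserves $\operatorname{Dom}D$ and $[D,S]=\delta$.*

*Proof.* Taking limits gives $\langle D\xi,S\eta\rangle=\langle\xi,SD\eta+\delta\eta\rangle$ on the core, and hence on $\operatorname{Dom}D$. Now use $D=D^*$. ∎

## 3. Massive cycles are nullbordant

The following construction generalises the cone of [DGM1, Theorem 3.4]. The cut-off argument is of the kind used in [vdD].

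**Proposition 3.1.** *Every massive cycle is nullbordant.*

*Proof.* Let $V$ be a mass for $(E,D)$. Replace $V$ by a piecewise linear interpolant at uniform distance at most $1$. This preserves (M1) by convexity and (M2) by the resolvent identity. Prepend the segment from $0$ to $V(0)$ and reparametrise. We may then assume that $V$ is smooth, $\|V'\|\le1$, and $V=0$ on $[0,2]$.

*Step 1: the operator.* Let $\mathcal F=L^2[0,\infty)\otimes\hat E$ and $Q_0=\Psi_{[0,\infty)}$. By [DGM1, Lemma 2.5], $Q_0$ is regular, symmetric and satisfies (B1)–(B3). A bounded Lipschitz function $f$ preserves the domains of $Q_0$ and $Q_0^*$, with commutator $icf'$. Put
$$T_0=\begin{pmatrix}0&Q_0\\Q_0^*&0\end{pmatrix},\qquad \tilde V=\begin{pmatrix}0&\hat V\\\hat V&0\end{pmatrix},\qquad \rho_n(t)=\varphi(t/n).$$
The operator $T_0$ and its bounded perturbations $T_n=T_0+1_{[0,n]}\tilde V$ are self-adjoint and regular. Let $T$ be $T_0+\tilde V$ on the compactly supported vectors of $\operatorname{Dom}T_0$. It is symmetric, and for every $\xi$,
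$$(T\pm i)\rho_n(T_n\pm i)^{-1}\xi=\rho_n\xi+[T_0,\rho_n](T_n\pm i)^{-1}\xi\longrightarrow\xi .$$
So the closure of $T$ is self-adjoint and regular.

Consequently the closure $Q$ of $Q_0+\hat V$ on compactly supported vectors is regular and symmetric. Its adjoint is the closure of $Q_0^*+\hat V$ on compactly supported vectors. Bounded Lipschitz functions preserve the domains of $Q$ and $Q^*$, again with commutator $icf'$.

It follows that $\operatorname{Dom}Q$ and $\operatorname{Dom}Q_0$ have the same compactly supported vectors, and that $\mathcal D=C_c^\infty(0,\infty)\odot\operatorname{Dom}\hat D$ is a core for $Q$.

*Step 2: commutators and the boundary.* The algebra $\mathcal A$ preserves $\mathcal D$. By (M1), $[Q,a]$ is bounded, adjointable and continuous in $a$.

For $f\in C_c^\infty(0,1]$ and compactly supported $\xi\in\operatorname{Dom}Q_0^*$, we have $f\xi\in\operatorname{Dom}Q$ and $Qf\xi=fQ^*\xi+icf'\xi$. Such $\xi$ form a core for $Q^*$, so (B1) holds. Condition (B2) holds because $V=0$ on $[0,2]$. Condition (B3) follows from $[Q,f]=icf'$.

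*Step 3: compactness on bounded intervals.* Put $Z=(1+Q^*Q)^{-1/2}$ and $Z_0=(1+Q_0^*Q_0)^{-1/2}$. Anticommutation gives $Q_0^*Q_0=\Delta\otimes1+1\otimes\hat D^2$, where $\Delta$ is the Dirichlet Laplacian. Hence $Z_0$ is a norm limit of sums of operators $g_1(\Delta)\otimes g_2(\hat D)$ with $g_1,g_2\in C_0(\mathbb R)$. By Rellich's lemma, $a\rho_nZ_0$ is compact for $a\in A$.

Every $\xi\in\operatorname{Dom}Q_0$ satisfies
$$\xi=Z_0\big(Z_0\xi+(Q_0Z_0)^*Q_0\xi\big).$$
The operator $Q_0\rho_nZ=\rho_nQZ+ic\rho_n'Z-\rho_n\hat VZ$ is adjointable. Therefore $\rho_nZ\in Z_0\mathcal L(\mathcal F)$, and $a\rho_nZ=a\rho_{2n}\rho_nZ$ is compact.

*Step 4: the tail.* Put $H(t)=\hat D+\hat V(t)$. For $\xi\in\mathcal D$, integration by parts gives
$$\langle Q\xi,Q\xi\rangle=\langle\xi',\xi'\rangle+\langle H\xi,H\xi\rangle+\langle\xi,ic\hat V'\xi\rangle\ \ge\ \langle H\xi,H\xi\rangle-\langle\xi,\xi\rangle .$$
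So $\|(H+i)\xi\|$ is at most $\sqrt2$ times the graph norm of $\xi$. Since $H(t)^2=(D+V(t))^2$, we have $\|a(H(t)+i)^{-1}\|=\|a(D+V(t)+i)^{-1}\|$. Hence
$$\|a(1-\rho_n)Z\|\le\sqrt2\,\sup_{t\ge n/2}\|a(D+V(t)+i)^{-1}\|\longrightarrow0 .$$
Together with Step 3, this shows that $aZ$ is compact, which gives (B4). ∎

## 4. Trivialisations

**Definition 4.1.** A *trivialisation* of a cycle $(E,D)$ is a bounded norm-continuous path $(G_t)_{t\ge0}$ of self-adjoint (odd) operators such that $G_t-F_D\in I_D$ and
$$\|[G_t,a]\|\to0,\qquad\|a(G_t^2-1)\|\to0\qquad(a\in A).$$
It is *uniform* if $\sup_{a\in U}\|[G_t,a]\|\to0$ for some neighbourhood $U$.

This is a relative of the asymptotic unitary equivalence of Dadarlat–Eilers [DE].

**Proposition 4.2.**

1. *A cycle is massive if and only if it has a uniform trivialisation.*
2. *If $\mathcal A$ is locally compactly embedded, every cycle with a trivialisation is massive.*

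*Proof.* We prove (2) and the "if" part of (1) together. The idea is to delete the low-energy part of $D$ and replace it by a large multiple of $G_t$.

*Step 1: deleting the low-energy part.* Put $K_t=G_t-F_D$. The convergence $\varphi_RK_t\varphi_R\to K_t$ is uniform for $t$ in compact sets. So there is a continuous function $R(t)\ge1$ with $\|\varphi_{R(t)}K_t\varphi_{R(t)}-K_t\|\to0$. Replace $K_t$ by $\varphi_{R(t)}K_t\varphi_{R(t)}$. Then $G_t$ is still a trivialisation, and it is still uniform if it was before.

Put $W(t)=-D\varphi_{2R(t)}$. This is a norm-continuous path of bounded self-adjoint (odd) operators. Applying (2.1) to $\tau\varphi(\tau)$ gives
$$\|[W(t),a]\|\le C\|[D,a]\|\tag{4.1}$$
with $C$ independent of $t$. Since $K_t(1-\varphi_{2R(t)})=0$, for $\xi\in\operatorname{Dom}D$ we have
$$\langle G_t\xi,(D+W(t))\xi\rangle=\langle\xi,F_DD(1-\varphi_{2R(t)})\xi\rangle\ge0.\tag{4.2}$$

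*Step 2: localising.* We claim there are a neighbourhood $U$ and a norm-continuous path of (even) positive contractions $e(t)$ such that $ae(t)\to a$ for all $a\in A$ and
$$\|[G_t,e(t)]\|\to0,\qquad\varepsilon(t):=\sup_{a\in U}\|[e(t)G_te(t),a]\|\to0.\tag{4.3}$$
If the trivialisation is uniform, take $e(t)=1$.

In case (2), interpolate the approximate unit of (L2) linearly to a path $(e_s)_{s\ge1}$. By (L1), each set
$$S_n=\{e_s,\ e_sae_s:\ 1\le s\le n+1,\ a\in U\}$$
is precompact. So there are $t_1<t_2<\cdots$ tending to $\infty$ with $\|[G_t,z]\|\le1/n$ for $t\ge t_n$ and $z\in S_n$. Let $s(t)$ be continuous and nondecreasing, with $s=1$ on $[0,t_1]$ and $s(t_n)=n$. Put $e(t)=e_{s(t)}$. Then (4.3) follows from (2.3) and (L2).

*Step 3: the mass.* Define
$$\lambda(t)=\Big(\varepsilon(t)+\frac1{1+t}\Big)^{-1},\qquad V(t)=W(t)+\lambda(t)\,e(t)G_te(t).$$
The function $\lambda$ is continuous and tends to $\infty$. Condition (M1) follows from (4.1) and $\lambda\varepsilon\le1$.

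For (M2), suppress $t$ and put $r=(D+V+i)^{-1}$. Both $r$ and $(D+V)r$ are contractions. By (4.2),
$$\lambda\operatorname{Re}(r^*GeGe\,r)\le\operatorname{Re}\big(r^*G(D+V)r\big)\le\|G\| .$$
Since $GeGe=Ge^2G+Ge[G,e]$, this gives
$$\|eGr\|^2\le\|G\|\big(\lambda^{-1}+\|[G,e]\|\big)\longrightarrow0 .$$
For $a\in A$ we have $aGeG\to a$, because $[G,a]\to0$, $ae\to a$ and $aG^2\to a$. Hence
$$\|ar\|\le\|a-aGeG\|+\|aG\|\,\|eGr\|\longrightarrow0 .$$

*Step 4: the converse in (1).* Let $V$ be a mass and put $D_t=D+V(t)$. Choose a strictly positive $h\in A$ and set
$$\eta(t)=\|h(D_t+i)^{-1}\|,\qquad\mu(t)=\Big(\eta(t)+\frac1{1+t}\Big)^{-1/2},\qquad G_t=F_{D_t/\mu(t)} .$$
Then $\mu(t)\to\infty$ and $\|h(1-G_t^2)\|\le\eta(t)(1+\mu(t))\to0$. As $Ah$ is dense in $A$, we get $a(1-G_t^2)\to0$ for all $a\in A$. By (2.1) and (M1), $[G_t,a]\to0$ uniformly on a neighbourhood, and hence for each $a\in A$.

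By (2.2), $G_t-F_{D/\mu(t)}$ is a norm-convergent integral of the operators
$$-(D_t\pm i\nu)^{-1}V(t)(D\pm i\nu)^{-1}.$$
These lie in $I_D$ by the resolvent identity, and have norm at most $\|V(t)\|\nu^{-2}$. Also, $F_{D/\mu}-F_D$ is a $C_0$-function of $D$ that depends continuously on $\mu$. So $G_t-F_D$ is a norm-continuous path in $I_D$. ∎

The next lemma uses the Connes–Higson construction [CH].

**Lemma 4.3.** *If $(E,F_D)$ is operator homotopic to a degenerate Kasparov module, then $(E,D)$ has a trivialisation.*

*Proof.* Let $(F_s)_{s\in[0,1]}$ be the homotopy, with $F_0=F_D$ and $F_1$ degenerate. Taking real parts, we may assume each $F_s$ is self-adjoint. Let $\mathcal C$ be the unital $C^*$-algebra generated by $A$ and the $F_s$. Interpolating in (F3) gives a continuous (even) approximate unit $(v_t)$ of $\mathcal K(E)$ that is quasicentral for $\mathcal C$. It defines a $*$-homomorphism
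$$\Phi:C([0,1],\mathcal C)\to\frac{C_b([0,\infty),\mathcal L(E))}{C_0([0,\infty),\mathcal L(E))},\qquad f\otimes T\mapsto[f(v_t)T].$$

If $f(0)=0$, then $f(v_t)T$ is compact. Thus $\Phi(F_\bullet-F_0)$ is represented by a bounded continuous path $K_t$ of compact operators, which we may take self-adjoint (and odd). Put $G_t=F_D+K_t$. This path represents $\Phi(F_\bullet)$.

If $f(1)=0$ and $T$ is compact, then $f(v_t)T\to0$. So $\Phi$ annihilates every compact-valued function vanishing at $1$. This applies to $s\mapsto[F_s,a]$ and $s\mapsto a(F_s^2-1)$, so $G_t$ is a trivialisation. ∎

## 5. Proof of Theorem A

The following is a uniform version of the Baaj–Julg lifting [BJ]. Its positivity argument follows Kucerovsky [Ku].

**Proposition 5.1.** *Let $\mathcal A$ be locally compactly embedded and let $(E,F)$ be a Kasparov $(A,B)$-module. There is a cycle $(E,D)$ such that $F-F_D$ is locally compact.*

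*Proof.* After a locally compact perturbation, $F=F^*$ and $\|F\|\le1$. After passing to a subsequence, $\sup_{a\in U}\|[e_n,a]\|\le2^{-n}$ for $n\geq1$. Take $(v_k)$ as in (F3), quasicentral for $A$ and $F$.

*Step 1: the summands.* We choose a subsequence $(u_n)$ of $(v_k)$ such that the operators
$$X_n=e_n(1-u_n),\qquad T_n=X_n^*FX_n,\qquad D_n=T_1+\dots+T_n$$
satisfy
$$\sup_{a\in U}\|[T_n,a]\|\le3\cdot2^{-n},\qquad\|FT_n-X_n^*X_n\|\le2^{-n},\qquad\|[D_n,u_n]\|\le\frac1n.\tag{5.1}$$

Suppose $u_1,\dots,u_{n-1}$ are chosen. Put $e=e_n$, $w=1-v_k$, $T=weFew$ and $S=wFw$, and let $k\to\infty$.

- We have $T-eSe\to0$. Also $[S,z]\to0$ for $z\in A$, because $[F,z]$ is compact. This convergence is uniform on the precompact set $eUe$. By (2.3), $\limsup_k\sup_{a\in U}\|[T,a]\|\le2\cdot2^{-n}$.
- We have $FT-we^2w=[F,w]eFew+w(FeFe-e^2)w\to0$, because $FeFe-e^2$ is compact.
- We have $[D_{n-1},v_k]\to0$ and $[T,v_k]=w[eFe,v_k]w\to0$.

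So $u_n=v_k$ works for large $k$.

*Step 2: the operator.* Since $T_nu_m=0$ for $n>m$, the sum $\sum_nT_n$ defines a symmetric (odd) operator on the dense submodule $\bigcup_mu_mE$. Let $D$ be its closure. For every $\xi\in E$,
$$(D\pm i)u_m(D_m\pm i)^{-1}\xi=u_m\xi+[D_m,u_m](D_m\pm i)^{-1}\xi\longrightarrow\xi .$$
So $D$ is self-adjoint and regular. By Lemma 2.1, $\mathcal A$ preserves $\operatorname{Dom}D$, and $\|[D,a]\|\le3$ on $U$.

The second inequality in (5.1) gives $\|[F,T_n]\|\le2^{1-n}$. So $F$ also preserves $\operatorname{Dom}D$, and $[D,F]\in\mathcal L(E)$. The same inequality gives, for every $N$,
$$\operatorname{Re}\langle F\xi,D\xi\rangle\ge\sum_{n\le N}\langle X_n\xi,X_n\xi\rangle-\langle\xi,\xi\rangle.\tag{5.2}$$
This holds first on the core and then on $\operatorname{Dom}D$.

*Step 3: the resolvent.* Put $r=(D\pm i)^{-1}$. By (5.2), $\sum_{n\le N}r^*X_n^*X_nr\le2$. Modulo compact operators, $X_n=e_n$. So, with $h_N=N^{-1}\sum_{n\le N}e_n^2$, the image of $h_N^{1/2}r$ in $\mathcal L(E)/\mathcal K(E)$ has norm at most $\sqrt{2/N}$. Since $ah_N\to a$, the operator $ar$ is compact. Thus $(E,D)$ is a cycle.

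*Step 4: the bounded transform.* For $r=(D\pm i\nu)^{-1}$, inequality (5.2) gives
$$Fr+r^*F=2\operatorname{Re}(r^*FDr)\ge-2(D^2+\nu^2)^{-1}.$$
Add the two signs and integrate using (2.2). This gives
$$FF_D+F_DF\ge-2(1+D^2)^{-1/2}.$$
Also $[F,r]=r[D,F]r$, so (2.2) shows that $[F,F_D]\in I_D$.

Consider the $C^*$-algebra of operators that commute with $A$ modulo compacts, and its quotient by the ideal of locally compact operators. In the quotient, $F$ and $F_D$ are commuting self-adjoint unitaries with positive product. They are therefore equal. ∎

**Proof of Theorem A.** Proposition 5.1 gives the second assertion and the surjectivity of $\beta$.

Suppose $x=(E,D)$ has $\beta[x]=0$. By (F2) there is a degenerate module $(E',F')$ such that $F_D\oplus F'$ is operator homotopic to a degenerate operator. Lift $(E',F')$ to a cycle $y$ by Proposition 5.1.

Locally compact perturbations are operator homotopic along straight lines. So Lemma 4.3 applies to both $y$ and $x\oplus y$. Both are massive by Proposition 4.2(2), and hence nullbordant by Proposition 3.1. Therefore $[x]=0$. ∎

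**Proof of Corollary 1.2.** A continuous linear map from a nuclear space to a Banach space is nuclear, and so sends some neighbourhood of $0$ to a precompact set [Tr, Theorem 50.1]. This gives (1). Part (2) follows from the Arzelà–Ascoli theorem. In (3), the set $\{a:\|a\|\le1,\ L(a)\le1\}$ is precompact by [Ri].

For the last assertion, choose finite-dimensional self-adjoint subspaces $0=W_0\subseteq W_1\subseteq\cdots$ of $A$ with $W_nW_n\subseteq W_{n+1}$. Arrange that their union is dense and contains the given countable set. Put
$$L(a)=\sup_{n\ge0}2^n\operatorname{dist}(a,W_n),\qquad\mathcal A=\{a:L(a)<\infty\}.$$
The norm $L$ is $*$-invariant, dominates $\|\cdot\|$, and is lower semicontinuous on $A$. Hence $(\mathcal A,L)$ is complete. Its unit ball is precompact in $A$. Multiplying best approximants gives
$$L(ab)\le2L(a)\|b\|+4\|a\|L(b).$$
So $(\mathcal A,6L)$ is a Banach $*$-algebra, and Theorem A applies.

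Finally, $L(a^{2n})\le6L(a^n)\|a^n\|$ shows that spectral radii in $\mathcal A$ and $A$ agree. Together with density, this implies closure under holomorphic functional calculus. ∎

## 6. Arbitrary subalgebras

### Proof of Theorem B

The "if" part follows from Proposition 3.1 and (F1).

For the converse, let $(\mathcal F,Q)$ be a bordism with boundary $x=(E,D)$. We double it and use a mass that changes sign across the collar. This is a Witten deformation, as in Braverman's proof of the cobordism invariance of the index [Br].

*Step 1: the double.* The map $\xi(t)\mapsto c\,\xi(1-t)$ intertwines $-\Psi$ and $\Psi$. Use it to glue $(\mathcal F^{\rm op},-Q)$ to $(\mathcal F,Q)$. By (F1) this gives a cycle $(\mathcal Z,P_0)$ of parity opposite to $x$. After translating the collar to $I=[-\frac12,\frac12]$, we have
$$\mathcal Z=\mathcal Z_-\oplus\big(L^2(I)\otimes\hat E\big)\oplus\mathcal Z_+ .$$
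A function $f\in C(I)$ acts as $f(-\frac12)\oplus f\oplus f(\frac12)$. Conditions (B1)–(B3) and a partition of unity give two properties:

- If $f'\in C_c^\infty(I^\circ)$, then $f$ preserves $\operatorname{Dom}P_0$ and $[P_0,f]=icf'$.
- If $\alpha\in C_c^\infty(I^\circ)$, then $\alpha\operatorname{Dom}P_0\subseteq\operatorname{Dom}\Psi_I$, and $P_0=\Psi_I$ on this space.

We now define a cycle $y=(Y,P)$ of the same parity as $x$, together with an operator $\Gamma$.

- If $x$ is odd, let $\Gamma$ be the grading of $\mathcal Z$, and let $y$ be $(\mathcal Z,P_0)$ with the grading forgotten.
- If $x$ is even, let $Y=\mathcal Z\otimes\mathbb C^2$, graded by $\sigma_3$, with $P=P_0\otimes\sigma_1$ and $\Gamma=\sigma_2$.

In both cases $\Gamma$ is a self-adjoint (odd) unitary. It anticommutes with $P$ and commutes with $A$ and $C(I)$. Since $(P+t\Gamma)^2=P^2+t^2$, the path $t\Gamma$ is a mass for $y$.

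We will construct a mass for $y\oplus x^{\rm op}$ that commutes with $A$. Taking opposites then proves the theorem, with auxiliary cycle $y^{\rm op}$.

*Step 2: the model on the line.* On the collar, $Y$ has fibre $\check E=E\otimes\mathbb C^2$ and $P=i\check c\,\partial_t+\check D$. The operators $\check c,\check D,\Gamma$ anticommute pairwise. Put $\kappa=i\check c\,\Gamma$. Explicitly:

| parity of $x$ | $\check c$ | $\check D$ | $\Gamma$ | $\kappa$ |
|---|---|---|---|---|
| odd | $\sigma_2$ | $D\otimes\sigma_1$ | $\sigma_3$ | $-\sigma_1$ |
| even | $\gamma\otimes\sigma_1$ | $i\gamma D\otimes\sigma_1$ | $\sigma_2$ | $-\gamma\otimes\sigma_3$ |

The restriction of $(\check E,\check D)$ to $\ker(\kappa+1)$ is isomorphic to $x$. In the even case this uses $i\gamma D=e^{i\pi\gamma/4}De^{-i\pi\gamma/4}$. We identify the two cycles.

For $s\ge1$ put $N_s=i\check c\,\partial_t+st\,\Gamma$ on $\mathcal S(\mathbb R)\odot\operatorname{Dom}\check D$, where $\mathcal S(\mathbb R)$ is the Schwartz space. It anticommutes with $\check D$, and
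$$N_s^2=-\partial_t^2+s^2t^2+s\kappa .$$
Let $g_s(t)=(s/\pi)^{1/4}e^{-st^2/2}$. Let $J_s:E\to L^2(\mathbb R)\otimes\check E$ be the adjointable isometry $\xi\mapsto g_s\otimes\xi$. Then $N_sJ_s=0$. By the spectrum of the harmonic oscillator, $N_s^2\ge2s$ on the orthogonal complement of $J_sE$.

Put $\lambda=s^{1/4}$ and
$$M_s=\begin{pmatrix}N_s+\check D&\lambda J_s\\\lambda J_s^*&-D\end{pmatrix}.$$
This operator is reduced by $J_sE\oplus E$. Its square is $D^2+\lambda^2$ on that summand and $N_s^2+\check D^2\ge2s$ on the complement. Therefore
$$\|M_s\zeta\|\ge\lambda\|\zeta\| .\tag{6.1}$$
By closure, (6.1) also holds when the first component of $\zeta$ lies in the minimal domain of $i\check c\,\partial_t+\check D$ on $I$.

*Step 3: the mass.* Choose a smooth function $f$ on $I$ that is constant near the endpoints, with $0\le f'\le1$ and $f(t)=t$ for $|t|\le\frac14$. Choose $\alpha\in C_c^\infty(-\frac14,\frac14)$ with $0\le\alpha\le1$ and $\alpha=1$ on $[-\frac18,\frac18]$. On $Y\oplus E^{\rm op}$ define
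$$V(s)=\begin{pmatrix}sf\Gamma&\lambda\alpha J_s\\\lambda J_s^*\alpha&0\end{pmatrix},\qquad L_s=(P\oplus-D)+V(s).$$
The path $V(s)$ is norm-continuous, self-adjoint (and odd), and commutes with $A$. It remains to show that $\|(L_s+i)^{-1}\|\to0$.

Let $\zeta=(\eta,\xi)=(L_s+i)^{-1}\zeta_0$ with $\|\zeta_0\|\le1$. Then $\|\zeta\|\le1$ and $\|L_s\zeta\|\le1$, so $\|(P+sf\Gamma)\eta\|\le1+\lambda$. The anticommutator of $P$ and $f\Gamma$ is $-\Gamma[P,f]$, which has norm at most $1$. Expanding the square gives
$$s^2\|f\eta\|^2\le(1+\lambda)^2+s\le5s .$$
Since $1-\alpha\le8|f|$, we get $\|(1-\alpha)\eta\|=O(s^{-1/2})$.

Now apply $M_s$ to $(\alpha\eta,\xi)$. The second component equals that of $L_s\zeta$. The first component is
$$\alpha\big((P+sf\Gamma)\eta+\lambda\alpha J_s\xi\big)+i\check c\,\alpha'\eta+\lambda(1-\alpha^2)J_s\xi .$$
The bracket is the first component of $L_s\zeta$, and $\|(1-\alpha^2)g_s\|_2=O(s^{-1/2})$. So $\|M_s(\alpha\eta,\xi)\|$ is bounded independently of $s$ and $\zeta_0$.

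By (6.1), $\|(\alpha\eta,\xi)\|=O(s^{-1/4})$. Thus $\|(L_s+i)^{-1}\|=O(s^{-1/4})$, and $t\mapsto V(1+t)$ is a mass. ∎

### Proof of Theorem C

Let $U$ correspond to $U'$ as in the hypothesis. For any bounded operator $S$ and any $n$,
$$\sup_{a\in U}\|[S,a]\|\le n\sup_{a'\in U'}\|[S,a']\|+2\|S\|\sup_{a\in U}\operatorname{dist}_A(a,nU').\tag{6.2}$$
Hence an $\mathcal A'$-uniform trivialisation is also $\mathcal A$-uniform.

Next we turn $\mathcal A'$-cycles into $\mathcal A$-cycles by a dampening in the spirit of [Kaa, DM]. Let $y=(E,D)$ be an $\mathcal A'$-cycle, and choose $U'$ on which $[D,\cdot]$ is bounded. By (2.1) and (6.2) there are $R_n\to\infty$ with
$$\sup_{a\in U}\|[\chi(D/R_n),a]\|\le2^{-n}.$$
The locally finite sum $g(\tau)=\sum_n\chi(\tau/R_n)$ is continuous, odd, and tends to $\pm\infty$ at $\pm\infty$. Apply Lemma 2.1 to the partial sums, on the core $\bigcup_R\varphi_RE$. It shows that $y^\flat=(E,g(D))$ is an $\mathcal A$-cycle.

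Replacing $D$ by $g(D)$ does not change $I_D$, and changes $F_D$ by an element of $I_D$. The same is true after adding any cycle $z$. So $z\oplus y$ and $z\oplus y^\flat$ have the same trivialisations.

*Surjectivity.* The cycle $y^{\rm op}\oplus y$ has the mass $t\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By Proposition 4.2(1), $y^{\rm op}\oplus y^\flat$ is therefore massive over $\mathcal A'$. By Proposition 3.1, $[y]$ is the restriction of $[y^\flat]$.

*Injectivity.* Let $x$ be an $\mathcal A$-cycle that is nullbordant over $\mathcal A'$. By Theorem B and Proposition 4.2(1), there is an $\mathcal A'$-cycle $y$ such that $y$ and $x\oplus y$ have $\mathcal A'$-uniform trivialisations. These are $\mathcal A$-uniform trivialisations of $y^\flat$ and $x\oplus y^\flat$. Both cycles are thus massive over $\mathcal A$, so $x$ is nullbordant over $\mathcal A$. ∎

## 7. Proof of Theorem D

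### Part (1)

Sufficiency is contained in Theorem A. For necessity, suppose that the unit ball $U$ of $\mathcal A$ is not precompact in $A$. By the Arzelà–Ascoli theorem on the state space, there are $\delta>0$, states $\omega_k\to\omega$ in the weak-$*$ topology, and $a_k\in U$ with
$$|\omega_k(a_k)-\omega(a_k)|\ge\delta .$$
Let $(H_k,\xi_k)$ and $(H,\xi)$ be the GNS representations of $\omega_k$ and $\omega$.

Choose an orthonormal basis of $H$ inside $A\xi$, starting with $\xi$, and apply (F3) to its initial projections. This gives a quasicentral sequence of finite-rank positive contractions $u$ with $u\xi=\xi$ and range in $A\xi$.

Fix one such $u$. Write $u\eta=q(\eta)\xi$, where $q:H\to A$ is a bounded linear map of finite rank with $q(\xi)=1$. Put $T_k\eta=q(\eta)\xi_k$. Since $\omega_k\to\omega$ uniformly on precompact sets,
$$T_k\xi=\xi_k,\qquad\|T_k\|\to1,\qquad\|aT_k-T_ka\|\to\|[a,u]\|\quad(a\in A).$$
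Now let $u$ vary, rescale, and pass to a diagonal subsequence. We obtain finite-rank contractions $T_k:H\to H_k$ with $\|T_k\xi-\xi_k\|\to0$ and $\|aT_k-T_ka\|\to0$ for all $a\in A$.

On $H_k\oplus H$ define the self-adjoint unitaries
$$F_k=\begin{pmatrix}(1-T_kT_k^*)^{1/2}&T_k\\T_k^*&-(1-T_k^*T_k)^{1/2}\end{pmatrix}.$$
The commutators $[F_k,a]$ are compact and tend to $0$. So $F=\bigoplus_kF_k$ defines an odd Kasparov $(A,\mathbb C)$-module. The vectors $\zeta_k=(0,\xi)\in H_k\oplus H$ are orthonormal, and $F_k\zeta_k-(\xi_k,0)\to0$. Hence
$$|\langle F\zeta_k,[F,a_k]\zeta_k\rangle|=|\omega(a_k)-\omega_k(a_k)|+o(1)\ge\delta+o(1).\tag{7.1}$$

Suppose that $F-F_D$ is compact for some cycle on this bimodule. Then $F(1-\varphi_R)-\chi(D/R)\to0$ in norm as $R\to\infty$. By (2.1),
$$[F,a](1-\varphi_R)=[F(1-\varphi_R),a]+F[\varphi_R,a]\longrightarrow0$$
uniformly for $a\in U$. Each $\varphi_R$ is compact, so $\varphi_R\zeta_k\to0$ as $k\to\infty$. It follows that $[F,a_k]\zeta_k\to0$, contradicting (7.1). ∎

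### Part (2)

If $w(n)\to\infty$, the unit ball of $\ell^1(\mathbb Z^d,w)$ is precompact in $\ell^1(\mathbb Z^d)$, and hence in $C(\mathbb T^d)$. So Theorem A applies.

Otherwise $w$ is bounded on an infinite set $S$, and some coordinate $n_j$ is unbounded on $S$. The $j$-th coordinate circle defines a class in $KK_1(C(\mathbb T^d),\mathbb C)$ whose index pairing with the monomial $z^n$ is $\pm n_j$. Suppose a cycle $(H,D)$ represents this class. Compressing by the image of $1$, we may assume that the representation is unital, so $D$ has compact resolvent. By continuity there is a constant $C$ with $\|[D,z^n]\|\le C$ for $n\in S$.

Let $p=1_{[0,\infty)}(D)$ and $m=\operatorname{rank}1_{[0,C]}(D)<\infty$. We claim that for every unitary $u$ with $\|[D,u]\|\le C$, the kernel of $pup$ on $pH$ has dimension at most $m$.

If not, there is a unit vector $\eta$ with spectral support in $(C,\infty)$ such that $u\eta$ has spectral support in $(-\infty,0)$. Put
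$$g_\mu(\tau)=\operatorname{Re}\frac{\mu^2}{\tau+i\mu}=\frac{\mu^2\tau}{\tau^2+\mu^2}.$$
The resolvent identity gives $\|[g_\mu(D),u]\|\le C$. Therefore
$$\langle\eta,g_\mu(D)\eta\rangle\le C+\langle u\eta,g_\mu(D)u\eta\rangle\le C .$$
As $\mu\to\infty$, monotone convergence contradicts the spectral support of $\eta$. This proves the claim.

Applying the claim to $z^n$ and $z^{-n}$ gives $|n_j|\le m$ for all $n\in S$, a contradiction. So $\beta$ is not surjective for $B=\mathbb C$. ∎
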